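\documentclass[intlimits]{amsart}
\usepackage{amssymb,enumerate}
\def\ep{\varepsilon}
\def\s{\sigma}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\rd{\mathbb{R}^d}
\def\T{\mathcal{T}}
\def\H{\mathcal{H}}
\def\L{\mathcal{L}^d}
\def\1{\mathbf{1}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\Cv}{C_k^{\mathrm{var}}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\rea}{\operatorname{reach}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\reg}{\operatorname{reg}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thms}{Theorem}[subsection]
\newtheorem{lems}[thms]{Lemma}
\theoremstyle{definition}
\newtheorem{exs}[thms]{Example}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Fractal curvatures without curvature bounds]{Fractal curvatures of self-similar random sets without curvature bounds}
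\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a self-similar random set in $\rd$ with similarity dimension $D$. For $k\ge d-3$ we prove that the Lipschitz-Killing curvature measures $C_k(F(\ep),\cdot)$ of the parallel sets, rescaled by $\ep^{D-k}$, have a.s.\ average limits as $\ep\to0$. No separation, regularity or curvature condition is imposed. In particular, all average fractal curvatures exist for every such set in $\R^2$ and $\R^3$. The range of $k$ is optimal: for $k\le d-4$ the assertion fails for a deterministic regular set with the open set condition. We also disprove the conjecture that this condition makes almost all parallel sets regular.
\end{abstract}
\maketitle

\section{Introduction}
Self-similar random sets go back to Falconer \cite{Fa86}, Mauldin and Williams \cite{MW86} and Graf \cite{Gr87}. Winter \cite{Wi08} proposed to describe the geometry of a fractal $F\subset\rd$ of dimension $D$ by the curvatures $C_k(F(\ep))$ of its parallel sets, and Z\"ahle \cite{Za11} carried this over to the random case. Her main theorem yields the almost sure limit
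\begin{equation}\label{intro}
\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^1\ep^{D-k}C_k(F(\ep))\,\frac{d\ep}\ep
\end{equation}
and its counterpart for the expectations. For $k\le d-2$ it has three geometric hypotheses: the strong open set condition, regularity of almost all parallel sets, and a uniform bound for the curvature in places where small copies of $F$ interact. (For $k=d$ and $k=d-1$ see also Gatzouras \cite{Ga00} and Rataj and Winter \cite{RW10}.)

The curvature bound already fails for Cantor dusts in the plane \cite{Wi11}. For deterministic sets, limit measures were obtained under this bound by Winter and Z\"ahle \cite{WZ13}, and the bound was relaxed to integrability conditions by Rataj and Z\"ahle \cite{RZ12} and by Bohl and Z\"ahle \cite{BZ13}. Mean values for more general random models are treated by Rataj, Winter and Z\"ahle \cite{RWZ23,RWZ25}. All these results assume some control of the curvature when $k\le d-2$, even for $d=2$. Regularity is automatic for $d\le3$ (Ferry \cite{Fer76}, Fu \cite{Fu85}) and was conjectured in \cite{Za11,Wi11} to follow from the strong open set condition. Pokorn\'y \cite{Po11} showed that there can be uncountably many critical radii.

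In this paper we determine exactly when the hypotheses can be dropped. {\it For $k\ge d-3$ none of the three is needed}: the limit \eqref{intro} exists for every self-similar random set, and so does the weak limit of the corresponding random measures (Theorem \ref{main}). In the non-lattice case we also obtain convergence without the long average, in a local $L^1$-sense which cannot be improved to an essential limit. {\it For every $k\le d-4$ the statement is false}, even for deterministic regular sets with the strong open set condition (Theorem \ref{sharp}). Finally, {\it the regularity conjecture is false}, for random sets in all dimensions $d\ge4$ and for deterministic sets in dimensions $d\ge25$ (Theorem \ref{irregular}).

The main tool is an estimate for arbitrary compact sets. For $k\ge d-3$ the variation of the $k$-th curvature measure, integrated over the radius, is controlled by volume. This reduces the error term in the renewal equation to the volume of the overlaps, which has a sign and is therefore integrable without any separation. As in \cite{Ga00,Za11}, the limits then come from the renewal theorem for branching random walks.

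Section \ref{sec:curv} collects the required curvature theory and localizes it to critical radii. Section \ref{sec:model} describes the model and states the results, which are proved in Section \ref{sec:proofs}. The integrated curvature estimate is derived in the Appendix.

\section{Background from singular curvature theory - curvature measures of parallel sets}\label{sec:curv}
We write $B(x,r)$ for closed balls, $\kappa_i$ for the volume of the unit ball in $\R^i$, and $\L$ and $\H^i$ for Lebesgue and Hausdorff measure. For a closed set $K$ let $|K|$ be its diameter, $d_K$ its distance function, $K(r):=\{d_K\le r\}$, and $\Pi_K(x)$ the set of points of $K$ nearest to $x$.

We use three facts from Federer \cite[5.6, 4.18, 5.9]{Fe59} about closed sets $X\subset\rd$.
\begin{enumerate}[(F1)]
\item If $0<t<\rea X$ and $B$ is a bounded Borel set, then
$$\L\{z:0<d_X(z)\le t,\ \Pi_X(z)\subset B\}=\sum_{k=0}^{d-1}\kappa_{d-k}t^{d-k}C_k(X,B).$$
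These $z$ are the points $x+n$, where $x\in X\cap B$ and $n$ is a normal vector of $X$ at $x$ with $0<|n|\le t$. The signed measures $C_k(X,\cdot)$ are locally determined, motion covariant and homogeneous of degree $k$.
\item $\rea X\ge t$ if and only if, for all $a,b\in X$, the distance from $b-a$ to the tangent cone $\Tan(X,a)$ is at most $|b-a|^2/(2t)$.
\item If $\rea X_n\ge t>0$ and $d_{X_n}\to d_X$ locally uniformly, then $\rea X\ge t$ and $C_k(X_n,\cdot)\to C_k(X,\cdot)$ vaguely.
\end{enumerate}

Let $K$ be compact. A point $x\notin K$ is {\it critical} if $x\in\conv\Pi_K(x)$, and then $d_K(x)$ is a {\it critical value}. All other points outside $K$, and all other positive values, are {\it regular}. The derivative of $d_K$ at $x$ in direction $w$ is $\min_{p\in\Pi_K(x)}\<w,x-p\>/d_K(x)$. Thus $x$ is regular if and only if one of these derivatives is positive, or equivalently, if $\Pi_K(x)$ lies in a ball of radius less than $d_K(x)$.

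For a regular value $r$ the set $\widetilde{K(r)}:=\overline{K(r)^c}=\{d_K\ge r\}$ has positive reach \cite{Fu85}, and one defines
$$C_k(K(r),\cdot):=(-1)^{d-1-k}C_k\big(\widetilde{K(r)},\cdot\big),\qquad k\le d-1.$$
Then $C_0(K(r),\rd)$ is the Euler characteristic of $K(r)$. If $K(r)$ is a finite union of convex bodies, these measures agree with the additive extensions from convex geometry (see \cite[Chapter 9]{RZ19}). For all $r$, $C_d(K(r),\cdot)$ denotes Lebesgue measure on $K(r)$.

The following is a variant of known reach estimates, cf.\ \cite{Fu85} and the Appendix of \cite{Za11}.

\begin{lem}\label{reach}
If $K\subset B(o,\varrho)$ and $r>\varrho$, then $X:=\widetilde{K(r)}$ has reach at least $\eta:=\sqrt{r^2-\varrho^2}$. Its normal cone at $a\in\partial X$ is $\{t(y-a):t\ge0,\ y\in\conv\Pi_K(a)\}$.
\end{lem}
\begin{proof}
The value $r$ is regular. For $v:=(a-o)/|a-o|$ and $p\in\Pi_K(a)$ we have
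$$\<v,a-p\>=\frac{|a-o|^2+r^2-|p-o|^2}{2|a-o|}\ge\eta.$$
Hence $\Tan(X,a)=\{w:\<w,a-p\>\ge0\text{ for all }p\in\Pi_K(a)\}$, and the dual cone is as stated. If $b\in X$, then $|b-p|\ge r$ gives $\<b-a,a-p\>\ge-|b-a|^2/2$. Therefore $b-a+\frac{|b-a|^2}{2\eta}v\in\Tan(X,a)$, and (F2) applies.
\end{proof}

For $d\ge4$ critical values cannot be neglected, so we localize the definition. Let $x$ be regular with $d_K(x)=r$. For small $\ep>0$ the set
\begin{equation}\label{local}
K':=K\cap B(x,r+3\ep)
\end{equation}
lies in an open ball of radius less than $r$, and $d_{K'}=d_K$ on $B(x,\ep)$. We put $C_k(K(r),\cdot):=C_k(K'(r),\cdot)$ on $\Int B(x,\ep)$. By (F1) these pieces fit together. They form a signed Radon measure, concentrated on $\partial K(r)$, on the open set
$$\reg(K,r):=\rd\setminus\{x:\ x\text{ critical},\ d_K(x)=r\}.$$
The critical points get no mass. The variation measure is denoted by $\Cv(K(r),\cdot)$ and its total mass by $\Cv(K(r))$. If the latter is finite, we write $C_k(K(r)):=C_k(K(r),\rd)$. For $K=\emptyset$ all measures are zero.

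Nothing has changed for regular values, hence for almost all $r$ if $d\le3$. (In \cite{Za11} the whole measure is set to zero at a critical value.) The scaling and motion properties persist, and so does {\it locality}: the measures of $K(r)$ and $K'(r)$ agree on every open set on which $d_K=d_{K'}$.

\begin{lem}\label{cont}
Let $k\le d-1$, $r_n\to r>0$ and $K_n\to K$ in the Hausdorff metric. For every continuous $f$ with compact support in $\reg(K,r)$ we have
$$\int f\,dC_k(K_n(r_n),\cdot)\to\int f\,dC_k(K(r),\cdot).$$
Consequently, $\Cv(K(r),G)\le\liminf_n\Cv(K_n(r_n),G)$ for open sets $G$.
\end{lem}
\begin{proof}
By a partition of unity we may assume that $f$ is supported in $\Int B(x,\ep)$, with $x$ and $\ep$ as in \eqref{local}. For large $n$ the sets $K_n':=K_n\cap B(x,r+3\ep)$ lie in one ball of radius less than $r$, and $d_{K_n'}=d_{K_n}$ on $B(x,\ep)$. Every subsequence has a further subsequence along which $K_n'$ converges to some $K''$, and $d_{K''}=d_K$ on $B(x,\ep)$. By Lemma \ref{reach} the sets $\{d_{K_n'}\ge r_n\}$ have reach bounded from below. Their distance functions converge to that of $\{d_{K''}\ge r\}$, because this set is the closure of $\{d_{K''}>r\}$. Now use (F3) and locality.
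\end{proof}
For regular values compare \cite{RSM09,RWZ23}. The lemma also shows that the measures depend measurably on $(r,K)$, which we use without further mention.

\section{Self-similar random fractals - the model and statement of the main results}\label{sec:model}
\subsection{Random recursive constructions}
Let $J\subset\rd$ be nonempty and compact. Let $(S_1,\dots,S_\nu)$ be a random finite family of similarities with ratios $r_i\in(0,1)$ and $S_i(J)\subset J$. Throughout we assume
$$1<\E\nu<\infty.$$
On the usual product space, attach an independent copy $(S_{\s1},\dots,S_{\s\nu_\s})$ of this family to every finite word $\s$ over $\N$. The words $\s_1\dots\s_n$ with $\s_l\le\nu_{\s|(l-1)}$ for all $l$ form the generation $\T_n$ of a Galton-Watson tree $\T$. For $\s\in\T_n$ let $\bar S_\s:=S_{\s|1}\circ\dots\circ S_{\s|n}$, let $\bar r_\s$ be its ratio, and put $W_\s:=-\ln\bar r_\s$ and $J_\s:=\bar S_\s(J)$. The {\it self-similar random set} is
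$$F:=\bigcap_n\bigcup_{\s\in\T_n}J_\s.$$
For a random element $X$ we denote by $X^\s$ the same element computed from the subtree rooted at $\s$. With $F_\s:=\bar S_\s(F^\s)$ we have $F=\bigcup_{i\le\nu}F_i$. Define $D>0$ and $\lambda\in(0,\infty)$ by
$$\E\sum_{i\le\nu}r_i^D=1,\qquad\lambda:=\E\sum_{i\le\nu}r_i^D|\ln r_i|.$$
Since $\E\sum_{\s\in\T}\bar r_\s^{2D}<\infty$, with probability 1 (w.p.1) only finitely many $W_\s$ lie below any given bound.

The {\it strong open set condition} (SOSC) requires that $J$ is the closure of $O:=\Int J$, that the sets $S_i(O)$ are disjoint w.p.1, and that $\P(F\cap O\ne\emptyset)>0$. In that case $D$ is the a.s.\ Hausdorff dimension of $F$ on $\{F\ne\emptyset\}$. We assume SOSC only where we say so.

The martingale $\sum_{\s\in\T_n}\bar r_\s^D$ has an a.s.\ limit $M_\infty$, and $M_\infty=\sum_ir_i^DM_\infty^i$. Hence for $x_0\in J$ the measures $\sum_{\s\in\T_n}\bar r_\s^DM_\infty^\s\,\delta_{\bar S_\s x_0}$ converge weakly w.p.1. Their limit $\mathfrak m$ is the {\it natural random measure} on $F$. Its mass is $M_\infty$.

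\subsection{Renewal theorem for branching random walks}
Let $\mu:=\E\sum_{i\le\nu}r_i^D\delta_{W_i}$. This is a probability measure with mean $\lambda$. Its renewal measure is $U=\E\sum_{\s\in\T}\bar r_\s^D\delta_{W_\s}$, and $u_*:=\sup_tU([t,t+1])$ is finite. For a measurable real process $\phi$ which vanishes on $(-\infty,0)$ put
$$Z_\phi(t):=\sum_{\s\in\T}\bar r_\s^D\,\phi^\s(t-W_\s).$$
The next theorem is due to Nerman \cite{Ne81} and, in the lattice case, to Gatzouras \cite{Ga00b}; see also \cite[Section 3.2]{Ga00}.

\begin{thms}\label{nerman}
Suppose that $\phi$ has c\`adl\`ag paths and $\E\sup_te^{\gamma t}|\phi(t)|<\infty$ for some $\gamma>0$.
\begin{enumerate}[{\rm(i)}]
\item If $\mu$ is non-lattice, then $Z_\phi(t)\to\lambda^{-1}M_\infty\int_0^\infty\E\phi(s)\,ds$ w.p.1 as $t\to\infty$.
\item If $\mu$ has lattice constant $h$, then $Z_\phi(nh)\to h\lambda^{-1}M_\infty\sum_{m\ge0}\E\phi(mh)$ w.p.1 as $n\to\infty$.
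\end{enumerate}
The expectations $\E Z_\phi$ have the same limits with $1$ in place of $M_\infty$.
\end{thms}

For averages, integrability is enough. We write $\|\phi\|:=\int|\phi(t)|\,dt$.

\begin{lems}\label{cesaro}
If $\E\|\phi\|<\infty$, then $T^{-1}\int_0^TZ_\phi\,dt\to\lambda^{-1}M_\infty\int\E\phi\,dt$ w.p.1 as $T\to\infty$. The expectations converge to $\lambda^{-1}\int\E\phi\,dt$.
\end{lems}
\begin{proof}
Let $\xi$ be an integrable random variable. Apply Theorem \ref{nerman} to $\xi^\pm\1_{[0,h)}$, with $h:=1$ in the non-lattice case, and sum over the times $nh$. This gives
\begin{equation}\label{lln}
T^{-1}\sum_{W_\s\le T}\bar r_\s^D\xi^\s\to\lambda^{-1}M_\infty\E\xi\quad\text{w.p.1}.
\end{equation}
For every $a>0$ the integral $\int_0^TZ_\phi$ differs from $\sum_{W_\s\le T}\bar r_\s^D\int\phi^\s$ by at most
$$\sum_{W_\s\le T}\bar r_\s^D\int_a^\infty|\phi^\s|+\sum_{T-a<W_\s\le T}\bar r_\s^D\|\phi^\s\|.$$
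By \eqref{lln} the second sum is $o(T)$, and the first one, divided by $T$, tends to $\lambda^{-1}M_\infty\E\int_a^\infty|\phi|$. Let $a\to\infty$. The expectations are treated in the same way.
\end{proof}

\subsection{Application to fractal curvatures}
Let $A(r):=\bigcup_{i\ne j}F_i(r)\cap F_j(r)$ and
\begin{align*}
R_k(r)&:=C_k(F(r))-\sum_{i:\,r\le r_i}C_k(F_i(r)),\\
\Lambda_k(r)&:=\Cv(F(r),A(r))+\sum_{i:\,r\le r_i}\Cv(F_i(r),A(r))+\sum_{i:\,r>r_i}\Cv(F_i(r)).
\end{align*}
For $\gamma\ge0$ consider the condition
\begin{equation}\tag{$I_\gamma$}
\E\int_0^1r^{D-k-1-\gamma}\Lambda_k(r)\,dr<\infty.
\end{equation}
We abbreviate $\Gamma_k(\ep):=\ep^{D-k}C_k(F(\ep))$.

\begin{thms}\label{main}
Let $F$ be a self-similar random set in $\rd$ with $1<\E\nu<\infty$, and let $k\in\{0,\dots,d\}$. If $k\le d-4$, suppose $(I_0)$. If $k\ge d-3$, no further assumption is made. Then $\E\Cv(F(r))$ is locally integrable on $(0,1]$, the integral
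$$c_k:=\frac1\lambda\int_0^1r^{D-k-1}\E R_k(r)\,dr$$
converges absolutely, and the following holds.
\begin{enumerate}[{\rm(I)}]
\item As $\delta\to0$,
$$\frac1{|\ln\delta|}\int_\delta^1\E\Gamma_k(\ep)\frac{d\ep}\ep\to c_k\qquad\text{and}\qquad\frac1{|\ln\delta|}\int_\delta^1\Gamma_k(\ep)\frac{d\ep}\ep\to M_\infty c_k\quad\text{w.p.1}.$$
Moreover, w.p.1,
$$\frac1{|\ln\delta|}\int_\delta^1\ep^{D-k}C_k(F(\ep),\cdot)\frac{d\ep}\ep\to c_k\,\mathfrak m\quad\text{weakly}.$$
\item If $\mu$ is non-lattice, then as $\delta\to0$,
$$\int_\delta^{e\delta}|\E\Gamma_k(\ep)-c_k|\frac{d\ep}\ep\to0\qquad\text{and}\qquad\int_\delta^{e\delta}|\Gamma_k(\ep)-M_\infty c_k|\frac{d\ep}\ep\to0.$$
\item If $\mu$ has lattice constant $h$, then for a.e.\ $s\in[0,h)$ and $\ep_n:=e^{-s-nh}$,
$$\E\Gamma_k(\ep_n)\to c_k(s):=\frac h\lambda\sum_{m\ge0}\ep_m^{D-k}\E R_k(\ep_m)\qquad\text{and}\qquad\Gamma_k(\ep_n)\to M_\infty c_k(s).$$
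\end{enumerate}
The random limits in {\rm(II)} and {\rm(III)} hold in probability. They hold w.p.1 if $k\ge d-3$ and SOSC is satisfied, and more generally under $(I_\gamma)$ for some $\gamma>0$.
\end{thms}

\begin{remarks}
For $d\le3$ all orders $k$ are covered, and only the classical curvature measures occur. Without separation the constants $c_k$ may of course vanish. By rescaling, the cut-off $1$ can be replaced by any other constant, for instance the one used in \cite{Za11}. The factor $h$ in (III), which does not appear there, is needed for consistency with (I).

For deterministic sets with disjoint pieces $F_i$ we have $\Lambda_k(r)=0$ for small $r$. Then $(I_\gamma)$ holds as soon as $\Cv(F(r))$ is locally integrable on $(0,\infty)$.

The essential limit of \cite{Za11} cannot be retained in (II), see Example \ref{nolimit}. We do not prove almost sure convergence in (II) and (III) for arbitrary overlaps.
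\end{remarks}

The restriction $k\ge d-3$ is optimal in every dimension.

\begin{thms}\label{sharp}
For every $d\ge2$ there are a deterministic self-similar set $F\subset\rd$ with SOSC and only countably many critical values, and numbers $r_0\in(0,1)$ and $s\in(d-2,d-1)$, such that for all $k\le d-2$
$$(-1)^{d-1-k}C_k(F(r))\asymp(r-r_0)^{-(s-k)/2}$$
as $r\downarrow r_0$ through regular values. In particular, for every $k\le d-4$ and $\delta\le r_0$ the integral in \eqref{intro} diverges.
\end{thms}

The last result shows that regularity does not follow from separation, so that the localization in Section \ref{sec:curv} is really needed.

\begin{thms}\label{irregular}
\begin{enumerate}[{\rm(a)}]
\item For every $d\ge25$ there is a deterministic self-similar set in $\rd$ with SOSC and disjoint pieces whose critical values contain an interval.
\item For every $d\ge4$ there is a self-similar random set in $\rd$ with SOSC whose critical values have positive Lebesgue measure with positive probability.
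\end{enumerate}
\end{thms}
These sets are not regular in the sense of \cite{Za11}. Indeed, each of our critical points is a point of contact of two balls contained in $F(r)$. Apart from the countably many $r$ which are local maximum values of $d_F$, it therefore belongs to $\widetilde{F(r)}$ and carries two opposite normals. The dimension in (b) is optimal by \cite{Fer76,Fu85}. We do not know the least dimension in (a).

\section{Proofs of the main results}\label{sec:proofs}
The letter $c$ denotes positive constants which may change from line to line.

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{mainlemma} below we may assume $(I_0)$ for every $k$. For $t\ge0$ and $r=e^{-t}$ put
$$Z(t):=\Gamma_k(r),\quad Y(t):=r^{D-k}R_k(r),\quad V(t):=r^{D-k}\Cv(F(r)),\quad g(t):=r^{D-k}\Lambda_k(r),$$
and let these processes vanish for $t<0$. Then $\E\|g\|<\infty$.

A point of $F(r)$ outside the closed set $A(r)$ lies in exactly one $F_i(r)$, and $d_F=d_{F_i}$ near this point. By locality,
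\begin{equation}\label{additive}
C_k(F(r),\cdot)=\sum_iC_k(F_i(r),\cdot)\quad\text{on }A(r)^c,
\end{equation}
and the same holds for the variations. By scaling, $V(t)\le g(t)+\sum_ir_i^DV^i(t-W_i)$. The iteration of this inequality terminates w.p.1 and gives $V\le Z_g$. Thus $\E V\le U*\E g$ is locally integrable, and w.p.1 all total curvatures are defined for a.e.\ $t$. Furthermore, \eqref{additive} shows that the signed measure
\begin{equation}\label{rest}
C_k(F(r),\cdot)-\sum_{i:\,r\le r_i}C_k(F_i(r),\cdot)
\end{equation}
has total variation at most $\Lambda_k(r)$. Hence $|Y|\le g$. Iterating $Z(t)=Y(t)+\sum_ir_i^DZ^i(t-W_i)$ we get $Z=Z_Y$ almost everywhere. Note that $c_k=\lambda^{-1}\int\E Y$.

(I) The first two limits follow from Lemma \ref{cesaro}. For the measures fix $n$ and iterate \eqref{rest} $n$ times. The difference
$$\ep^{D-k}\Big(C_k(F(\ep),\cdot)-\sum_{\s\in\T_n:\,\ep\le\bar r_\s}C_k(F_\s(\ep),\cdot)\Big)$$
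has variation at most $\sum_{|\s|<n}\bar r_\s^Dg^\s(t-W_\s)$, where $\ep=e^{-t}$. This bound is integrable in $t$, so the difference does not contribute to the average limit.

The measure $C_k(F_\s(\ep),\cdot)$ is carried by $J_\s(\ep)$. By Lemma \ref{cesaro}, the averages of its rescaled total mass tend to $\bar r_\s^DM_\infty^\s c_k$. The averages of its rescaled variation have upper limit at most $\bar r_\s^DM_\infty^\s\E\|g\|/\lambda$. Let $f$ be continuous and let $I_\delta(f)$ be its integral with respect to the averaged measure in (I). Outside a null set independent of $f$ we obtain
$$\limsup_{\delta\to0}\Big|I_\delta(f)-c_k\sum_{\s\in\T_n}\bar r_\s^DM_\infty^\s f(\bar S_\s x_0)\Big|\le\frac{M_\infty\E\|g\|}\lambda\max_{\s\in\T_n}\sup_{x,y\in J_\s}|f(x)-f(y)|.$$
Letting $n\to\infty$ proves (I).

(II) Let $\phi$ be the convolution of $Y\1_{[0,a]}$ with $\eta^{-1}\1_{[0,\eta]}$. This process is continuous, vanishes outside $[0,a+\eta]$ and is bounded by $\eta^{-1}\|Y\|$. So Theorem \ref{nerman} applies to it. By dominated convergence, $\E\|Y-\phi\|$ is arbitrarily small for suitable $a$ and $\eta$. Since
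$$\E\int_{t-1}^t|Z-Z_\phi|\le u_*\,\E\|Y-\phi\|\quad\text{for all }t,$$
we get the assertion for the expectations and convergence in probability.

Under $(I_\gamma)$ with $\gamma>0$, the continuous process $\psi(t):=\int_{t-1}^t|Y-\phi|$ also satisfies the hypothesis of Theorem \ref{nerman}. Therefore, w.p.1,
$$\int_{t-1}^t|Z-Z_\phi|\le Z_\psi(t)\to\lambda^{-1}M_\infty\E\|Y-\phi\|.$$
A sequence of $\phi$ with $\E\|Y-\phi\|\to0$ now yields almost sure convergence.

(III) By Fubini's theorem, for a.e.\ $s\in[0,h)$ we have $\sum_m\E|Y(s+mh)|<\infty$, and w.p.1 $Z(s+nh)=Z_\phi(nh)$ for all $n$, where $\phi(t):=Y(s+h\lfloor t/h\rfloor)$. Apply Theorem \ref{nerman} to $\phi\1_{[0,ah)}$ with $a\in\N$. The omitted part contributes at most $u_*\sum_{m\ge a}\E|Y(s+mh)|$ in $L^1(\P)$, uniformly in $n$. This proves convergence of the expectations and convergence in probability. Under $(I_\gamma)$ we have $\E\sum_me^{\gamma mh}|Y(s+mh)|<\infty$ for a.e.\ $s$, and Theorem \ref{nerman} applies to $\phi$ itself.\hfill$\Box$

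\begin{lems}\label{mainlemma}
For $k\ge d-3$ condition $(I_0)$ always holds. Under SOSC, $(I_\gamma)$ holds for some $\gamma>0$.
\end{lems}
\begin{proof}
{\it Reduction to volume.} Let $N(x)$ be the number of $i$ with $x\in F_i(r)$, and put
$$\Delta(r):=\sum_i\L(F_i(r))-\L(F(r))=\int(N-1)^+\,d\L\ge0.$$
Since $A(r)=\{N\ge2\}$, we have
$$\L(A(r))+\sum_i\L(A(r)\cap F_i(r))=\int_{\{N\ge2\}}(N+1)\,d\L\le3\Delta(r).$$
We apply Theorem \ref{appendix} to the three terms of $\Lambda_k(s)$, $r\le s\le2r$, with the sets $B=A(2r)$, $B=A(2r)\cap F_i(2r)$ and $B=F_i(2r)$, respectively. Their $r$-parallel sets lie in $A(3r)$, $A(3r)\cap F_i(3r)$ and $F_i(3r)$. The third term occurs only if $r_i<2r$, and then $\L(F_i(3r))\le cr^d$. Consequently,
$$\int_r^{2r}\Lambda_k(s)\,ds\le c\,r^{k+1-d}\Delta(3r)+c\,\nu\,r^{k+1}.$$
Multiply by $r^{D-k-2-\gamma}$ and integrate over $(0,1)$. As $\Delta(r)\le c\nu$ for $r\le3$, we see that for $0\le\gamma<D$ condition $(I_\gamma)$ follows from
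\begin{equation}\label{overlap}
\int_0^1r^{D-d-1-\gamma}\,\E\Delta(r)\,dr<\infty.
\end{equation}

{\it The case $\gamma=0$.} Let $v(r):=r^{D-d}\E\L(F(r))$. This function is locally bounded, and $v(r)\le cr^D$ for $r\ge1$. By scaling and independence,
$$r^{D-d}\E\Delta(r)=\E\sum_ir_i^Dv(r/r_i)-v(r).$$
Using $v\ge0$ and $\E\sum_ir_i^D=1$ we infer, for every $\delta\in(0,1)$,
\begin{align*}
\int_\delta^1r^{D-d}\E\Delta(r)\frac{dr}r&=\E\sum_ir_i^D\int_{\delta/r_i}^{1/r_i}v(r)\frac{dr}r-\int_\delta^1v(r)\frac{dr}r\\
&\le\E\sum_ir_i^D\int_1^{1/r_i}v(r)\frac{dr}r\le c\,\E\nu.
\end{align*}

{\it The case of SOSC.} We count boundary words, in the spirit of \cite{Wi08,Za11}. There are $m\in\N$ and $\alpha>0$ such that, with positive probability, some $\s\in\T_m$ is {\it deep}, meaning that $J_\s$ has distance greater than $2\alpha$ from $O^c$. By dominated convergence there is $\beta\in(0,D)$ with
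$$q:=\E\sum_{\s\in\T_m\text{ not deep}}\bar r_\s^{D-\beta}<1.$$
Let $\mathcal B\subset\T$ consist of the empty word and all concatenations of blocks of length $m$, none of which is deep in its own subtree. Then $\E\sum_{\tau\in\mathcal B}\bar r_\tau^{D-\beta}=(1-q)^{-1}$.

Let $u<\alpha$ and $p\in F\cap O^c(2u)$. Take the longest initial word $\tau$ of an address of $p$ whose length is a multiple of $m$ and which satisfies $\bar r_\tau>u/\alpha$. Then $\tau\in\mathcal B$. Indeed, a deep block following an initial word $\tau'$ would give $d_{O^c}(p)>2\alpha\bar r_{\tau'}>2u$, since $\bar S_{\tau'}(O)\subset O$. Hence $F\cap O^c(2u)$ is covered by
$$n(u):=\sum_{\tau\in\mathcal B:\ \bar r_\tau>u/\alpha}\#\T_m^\tau$$
sets of diameter at most $|J|u/\alpha$, and $\E n(u)\le(\E\nu)^m(1-q)^{-1}(\alpha/u)^{D-\beta}$. For $u\ge\alpha$ the single set $J$ is such a cover, and we put $n(u):=1$.

For $j\ne i$ the set $F_j$ does not meet $S_i(O)$. So $F_i(r)\cap A(r)$ lies within distance $r$ of $S_i\big(F^i\cap O^c(2r/r_i)\big)$. This gives
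$$\E\Delta(r)\le c\,r^d\,\E\sum_in^i(r/r_i)\le c\,r^{d-D+\beta},\qquad r\le1.$$
Thus \eqref{overlap} holds for all $\gamma<\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Unbounded curvature between two facing fractal sides was first observed, in the plane, by Wust and by Rataj; see \cite[Example 4.10]{Wi11} and \cite[Section 4]{RZ12}. We use this mechanism with sides of large dimension.

Let $n:=d-1$. Divide $[0,1]^n$ into $5^n$ equal cubes, and let $E$ be the self-similar carpet generated by the homotheties onto all of them but the central one. The set $[0,1]^n\setminus E$ is a disjoint union of open cubes, the {\it holes}. There are $(5^n-1)^{l-1}$ holes of side $5^{-l}$ for each $l\ge1$. The boundaries of the holes and of $[0,1]^n$ belong to $E$. Let $L\subset[0,1]$ be generated by $z\mapsto z/5$ and $z\mapsto(z+4)/5$. Put
$$F:=E\times L,\qquad r_0:=3/10,\qquad s:=\log_5(5^n-1)\in(d-2,d-1).$$
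The set $F$ is self-similar and satisfies SOSC with $J=[0,1]^d$. We have
$$d_F(x,z)^2=d_E(x)^2+d_L(z)^2,\qquad\Pi_F(x,z)=\Pi_E(x)\times\Pi_L(z).$$
At a critical point, therefore, $x$ lies in $E$ or is the centre of a hole, and $z$ lies in $L$ or is the midpoint of a gap. So there are only countably many critical values. Consider regular values $r=\sqrt{r_0^2+\ep^2}$ with $0<\ep<1/10$, and let $G:=(0,1)^n\times(\frac15,\frac45)$.

{\it The curvature outside $G$ is bounded.} On $\{z>\frac12\}$ the function $d_F$ is the distance to $F_+:=E\times(L\cap[\frac45,1])$. The critical values of $F_+$ are at most $(10^{-2}+(3/50)^2)^{1/2}<r_0$. By Lemma \ref{cont} and the uniform boundedness principle, $\Cv(F_+(r))$ is bounded for our $r$. The half-space $\{z<\frac12\}$ is symmetric. The remaining points of $\partial F(r)\setminus G$ lie in the open set $\{x\notin[0,1]^n,\ \frac15<z<\frac45\}$. There $d_F$ is the distance to $[0,1]^n\times\{\frac15,\frac45\}$. The parallel sets of this set are unions of two convex bodies, so their curvature measures have bounded variation by additivity.

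{\it The curvature in $G$.} The set $\widetilde{F(r)}\cap G$ consists of disjoint compact cavities, one over each hole of side $\ell>2\ep$. They have the form
$$Q=\{(x,z):x\in Q_0,\ |z-\tfrac12|\le\psi(d_E(x))\},\qquad\psi(t):=r_0-\sqrt{r^2-t^2},$$
where $Q_0$ is the concentric cube of side $a:=\ell-2\ep$. On $[0,\frac1{10}]$ we have $0\le\psi'(t)\le4t$ and $\psi''\le5$. Since $\psi(\ep)=0$, it follows that $0\le\psi\circ d_E\le\ell a$ on $Q_0$.

On $Q_0$ the function $d_E$ is concave and $1$-Lipschitz. Hence, for $x,x'\in Q_0$ and $t\in[0,1]$,
$$\psi\big(d_E((1-t)x+tx')\big)\ge(1-t)\psi(d_E(x))+t\psi(d_E(x'))-\tfrac52t|x-x'|^2.$$
For $p,p'\in Q$ the point $p+t(p'-p)$ is therefore within $\frac52t|p'-p|^2$ of $Q$. Letting $t\to0$ and using (F2) we get $\rea Q\ge\frac15$.

Thus $a^{-1}Q$ has reach at least $\frac15$ and lies within Hausdorff distance $\ell$ of an $n$-dimensional unit cube. By (F1), $|C_k(Q)|\le ca^k$. By (F3), $a^{-k}C_k(Q)\to\binom nk$ as $\ell\to0$, uniformly in $\ep$. Since $s>k$, we conclude that
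$$(-1)^{d-1-k}C_k(F(r))=\sum_QC_k(Q)+O(1)\asymp\sum_{l:\,5^{-l}>2\ep}5^{ls}(5^{-l}-2\ep)^k\asymp\ep^{k-s}$$
as $\ep\to0$. Finally, $\ep^2\asymp r-r_0$, and $s-k>2$ if $k\le d-4$.\hfill$\Box$

\begin{exs}\label{nolimit}
Let $F\subset J=[0,1]^2$ be generated by the homotheties of ratio $\frac25$ centred at the two left corners and those of ratio $\frac13$ centred at the two right corners. This system is non-lattice and has disjoint pieces. The set $F$ avoids the strip $|z-\frac12|<\frac1{10}$ and meets its boundary in $E\times\{\frac25,\frac35\}$, where $E$ is a Cantor set with infinitely many gaps in $[\frac15,\frac25]$.

For each such gap $(x,x')$ the boundary of $[x,x']\times[\frac25,\frac35]$ lies in $F(\frac1{10})$. The centre of this rectangle has distance greater than $\frac1{10}$ from $F\cup J^c$. So the number of holes of $F(r)$ tends to infinity as $r\downarrow\frac1{10}$, while the number of components stays bounded. By self-similarity the same happens as $r\downarrow\frac1{10}(\frac25)^n$, for every $n$. Hence the essential lower limit of $\ep^DC_0(F(\ep))$ at $0$ is $-\infty$.
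\end{exs}

\subsection{Proof of Theorem \ref{irregular}}
As in \cite{Po11}, the critical points will lie between two small copies of the set placed opposite to each other. We first describe what the two constructions have in common.

There will be a linear function $H$ with $\min_JH=0$ and $|\nabla H|\ge1$, and a set $I$ of letters with common ratio $\rho$. There will also be a constant $\theta>0$ such that each $J_i$, $i\in I$, has distance at least $\theta$ from all other sets $J_j$ of the first generation. Put $H_\s:=\min_{J_\s}H$ and $v:=\nabla H/|\nabla H|$. Given integers $-1=n_0<n_1<\dots$, we call a number $\tau$ {\it attained} if there is $\omega\in I^\N$ with
\begin{equation}\label{greedy}
0\le\tau-H_{\omega|(n_l+1)}\le\rho^{2n_{l+1}}\quad\text{for all }l\ge0.
\end{equation}
The point $a\in F$ with address $\omega$ then satisfies $H(a)=\tau$ and $H(a)-H_{\omega|n}\le\rho^{2n}$ for all $n$. If an address of $q\in F$ agrees with $\omega$ in exactly the first $n$ letters, then $|q-a|\ge\theta\rho^n$ and
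$$H(q)\ge H_{\omega|n}\ge H(a)-\theta^{-2}|q-a|^2.$$
Expanding $|q-a+tv|^2$ we obtain
\begin{equation}\label{touch}
a\in\Pi_F(a-tv)\qquad\text{for }0<t\le\beta:=\theta^2/2.
\end{equation}

The last two maps of the system are chosen as follows. Fix a closed ball $B_0\subset\Int J$ disjoint from the images of $J$ under all other maps. Choose $\theta$ so that it works for any further pieces inside $B_0$. An isometry $\Theta$ with $J\cap\Theta J=\emptyset$, depending on $\beta$, is specified below. Let $S_+$ be a similarity, of ratio $r_+$, which maps $J\cup\Theta J$ into the ball concentric with $B_0$ of one third its radius. Put $S_-:=S_+\circ\Theta$. These maps ensure $F\cap\Int J\ne\emptyset$.

Suppose that a point $x$ is the midpoint of two of its nearest points in $F^+\cup\Theta F^-$, at distance $t$. Then $S_+x$ is a critical point of $F$ with value $r_+t$, because all other pieces are farther away. We always take $n_1$ so large that $\rho^{2n_1}\le\beta/2$.

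(a) We use the theorem of Lubotzky, Phillips and Sarnak \cite{LPS}. For each prime $p\equiv1\pmod4$ there are $g_1,\dots,g_{p+1}\in SO(3)$, forming a set closed under inversion, such that the operator $Tf:=(p+1)^{-1}\sum_if\circ g_i$ has norm at most $\vartheta:=2\sqrt p/(p+1)$ on the functions in $L^2(S^2)$ with mean zero.

Let $b:=\lceil(p+2)^{1/21}\rceil$ and $\rho:=1/(b+1)$. Take $p$ so large that $\rho\le\frac14$ and $\vartheta<\rho^{10}$. Since $m:=d-4\ge21$, the cube $[0,1]^m$ contains disjoint cubes $\rho[0,1]^m+w_i$, $i\in I:=\{0,\dots,p+1\}$. Fix $e\in S^2$ and put
\begin{align*}
J&:=\{(x,z,w)\in\R^3\times\R\times[0,1]^m:|x|\le z\le1\},\\
S_0(x,z,w)&:=(\rho x+\tfrac12e,\ \rho z+\tfrac12,\ \rho w+w_0),\\
S_i(x,z,w)&:=(\rho g_ix,\ \rho z,\ \rho w+w_i),\qquad1\le i\le p+1.
\end{align*}
The images of $J$ are disjoint subsets of $J\cap\{z\le\frac34\}$, which leaves room for $B_0$. For $u\in S^2$ the function $H^u(x,z,w):=z-\<u,x\>$ has minimum $0$ on $J$, and
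$$H^u\circ S_i=\rho H^{g_i^{-1}u}\quad(i\ge1),\qquad H^u\circ S_0=\rho H^u+\tfrac14|u-e|^2.$$
Let $H:=H^e$. Define $u_\emptyset:=e$, $u_{\s0}:=u_\s$ and $u_{\s i}:=g_i^{-1}u_\s$. For words over $I$ we then have
$$H_{\s i}=H_\s\quad(i\ge1),\qquad H_{\s0}=H_\s+\tfrac14\rho^{|\s|}|u_\s-e|^2.$$

Let $n_{l+1}:=2n_l$ for $l\ge1$, with $n_1$ large. We claim that every $\tau\in[0,\rho^{2n_1}]$ is attained. Write $n:=n_l$, and suppose that a word $\s$ of length $n_{l-1}+1$ with $\tau':=\tau-H_\s\in[0,\rho^{2n}]$ has been found. If $\tau'\le\rho^{4n}$, extend $\s$ by nonzero letters to length $n+1$.

Otherwise the numbers $y\ge0$ with $\tau'-\rho^{4n}\le\frac14\rho^ny^2\le\tau'$ form a subinterval of $[0,2]$ of length at least $\rho^{5n/2}$. Choose $u^*\in S^2$ such that $|u^*-e|$ is its midpoint. Let $B$ and $B^*$ be the caps of Euclidean radius $\frac14\rho^{5n/2}$ about $u_\s$ and $u^*$. Their normalized measure is $\alpha=\rho^{5n}/64$. For $N:=n-|\s|\ge n/2-1$ we have $\vartheta^N<\alpha$ if $n_1$ is large. Hence
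$$\<T^N\1_{B^*},\1_B\>\ge\alpha^2-\vartheta^N\alpha>0.$$
So some product of $N$ of the rotations moves a point of $B$ into $B^*$. This gives a word $\upsilon$ of $N$ nonzero letters with $|u_{\s\upsilon}-u^*|\le\frac12\rho^{5n/2}$. The word $\s\upsilon0$ satisfies \eqref{greedy} for the index $l$, and the claim follows by induction.

Let $\Theta$ be the reflection in the hyperplane $\{H=-\beta/2\}$. For an attained $\tau$ put $t:=(\tau+\beta/2)/\sqrt2\le\beta$. The point $a-tv$ lies on this hyperplane. By \eqref{touch} it is the midpoint of its nearest points $a$ and $\Theta a$ in $F\cup\Theta F$. Thus the critical values $r_+t$ fill an interval.

(b) Let $J:=[0,1]^d$ and let $H$ be the last coordinate. Choose $b$ so large that $\rho:=1/(b+1)\le\frac18$ and $N:=b^{d-1}-1\ge\rho^{-5/2}$. This is possible since $d\ge4$. Take disjoint cubes $Q_i\subset[0,1]^{d-1}$ of side $\rho$, $i\in I:=\{0,\dots,N\}$. Let $\xi$ be a random variable with density proportional to $t^{-0.99}$ on $(0,\frac14)$.

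For $1\le i\le N$ let $S_i$ be the homothety of $J$ onto $Q_i\times[0,\rho]$, and let $S_0$ be the homothety onto $Q_0\times[\xi,\xi+\rho]$. Add $4^{d-1}$ homotheties whose images tile $[0,1]^{d-1}\times[\frac34,1]$, so that $F$ always contains the top face of $J$. The ball $B_0$ is placed at the centre of $J$. Now
$$H_{\s i}=H_\s\quad(1\le i\le N),\qquad H_{\s0}=H_\s+\rho^{|\s|}\xi^\s.$$

Let $n_{l+1}:=\lceil6n_l/5\rceil$ for $l\ge1$, fix $\tau\in[0,\rho^{2n_1}]$, and proceed inductively as in (a). Only the case $\tau'>\rho^{2n_{l+1}}$ needs attention. The word $\s$ has at least $N^{n/6-1}\ge c\rho^{-5n/12}$ extensions $\s\upsilon$ of length $n=n_l$ by nonzero letters of $I$. Their variables $\xi^{\s\upsilon}$ are independent of each other and of the previous steps. We need one of them in the interval $\rho^{-n}[\tau'-\rho^{2n_{l+1}},\tau']$. This interval lies in $(0,\rho^n]$ and has length at least $\rho^{1.4n+2}$, so its probability is at least $c\rho^{0.41n}$. The step therefore fails with probability at most $\exp(-c\rho^{-0.006n})$. For large $n_1$ these bounds sum to at most $\frac12$. So each $\tau$ is attained with probability at least $\frac12$, and the same is true for the copy $F^+$.

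Let $\Theta$ be the translation by $-(1+\beta)v$. Then $\Theta F^-$ lies in $\{H\le-\beta\}$ and contains $[0,1]^{d-1}\times\{-\beta\}$. Suppose that $\tau$ is attained for $F^+$, and put $t:=(\tau+\beta)/2\le\beta$. By \eqref{touch}, $a-tv$ is the midpoint of its nearest points $a$ and $a-2tv$ in $F^+\cup\Theta F^-$. Thus each number in a fixed interval is a critical value of $F$ with probability at least $\frac12$. Fubini's theorem completes the proof.\hfill$\Box$

\section{Appendix - An integrated estimate for the curvature measures of parallel sets}
\begin{thm}\label{appendix}
There is a constant $c(d)$ such that for all $k\in\{0,\dots,d\}$ with $k\ge d-3$, all compact sets $K,B\subset\rd$ and all $r>0$,
$$\int_r^{2r}\Cv(K(s),B)\,ds\le c(d)\,r^{k+1-d}\L(B(r)).$$
\end{thm}
By Theorem \ref{sharp} the left side can be infinite for each $k\le d-4$. The closest earlier result known to us is Guillaume's bound \cite{Gu26} for the integrated number of holes of planar parallel sets, which builds on \cite{Fu85,RSM09}. Formulas for the curvatures of unions of balls, related to \eqref{finite} below, are familiar in computational geometry, cf.\ \cite{CCLT}. The injectivity argument in Step 3 is Minty's \cite{Mi62}.

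\begin{proof}
The case $k=d$ is trivial. Let $j:=d-1-k\in\{0,1,2\}$. In Steps 1 to 3 the set $K$ is finite.

{\it Step 1: an explicit formula.} The nonempty sets $V_P:=\{x:\Pi_K(x)=P\}$, $P\subset K$, partition $\rd$. Let $T_P:=\conv P$ and $m=m(P):=\dim T_P$. Let $o_P$ and $\varrho_P$ be the centre and radius of the sphere through $P$ in the affine hull of $P$. The Voronoi face $V_P$ is relatively open in the $(d-m)$-plane through $o_P$ orthogonal to the Delaunay cell $T_P$. For $x\in V_P$, $y\in T_P$ and $h:=|x-o_P|$ we have
$$d_K(x)^2=h^2+\varrho_P^2,\qquad|x-y|^2=h^2+|y-o_P|^2\le d_K(x)^2.$$

Let $s>0$ be different from all $\varrho_P$. Then $s$ is a regular value, and each nonempty set $\Sigma_P:=V_P\cap\{d_K=s\}$ is an open part of a $(d-m-1)$-sphere of radius $h>0$. By Lemma \ref{reach} and locality, the normal cone of $\widetilde{K(s)}$ at $x\in\Sigma_P$ is spanned by $T_P-x$. The map $(x,y,u)\mapsto x+u(y-x)$ is injective on $\Sigma_P\times T_P\times(0,1)$ and has Jacobian $h\,u^m(1-u)^{d-m-1}$. For small $t$ and a Borel set $B'$, the volume in (F1) therefore equals
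$$\sum_P\int_{\Sigma_P\cap B'}\int_{T_P}\int_0^{t/|x-y|}h\,u^m(1-u)^{d-m-1}\,du\,\H^m(dy)\,\H^{d-m-1}(dx).$$
Comparing the coefficients of $t^{j+1}$ we find
\begin{equation}\label{finite}
C_k(K(s),B')=\sum_{P:\,m\le j}\frac{(-1)^m\binom{d-1-m}{j-m}}{(j+1)\kappa_{j+1}}\int_{\Sigma_P\cap B'}\int_{T_P}\frac{h\,\H^m(dy)}{|x-y|^{j+1}}\,\H^{d-m-1}(dx).
\end{equation}
The gradient of $d_K$ along $V_P$ has length $h/d_K$. Put $V_P':=V_P\cap B\cap\{r\le d_K\le2r\}$. The coarea formula and $|x-y|\le d_K(x)$ give
\begin{equation}\label{coarea}
\int_r^{2r}\Cv(K(s),B)\,ds\le c\,r^{1-j}\sum_{P:\,m\le2}\int_{V_P'}\int_{T_P}\frac{h^2\,\H^m(dy)}{|x-y|^3}\,\H^{d-m}(dx).
\end{equation}

{\it Step 2: the inner integral.} We claim that for $m\le2$, $x\in V_P$ and $s:=d_K(x)$ with $h>0$,
\begin{equation}\label{inner}
\int_{T_P}\frac{h^2}{|x-y|^3}\,\H^m(dy)\le\frac8s\,\H^m(T_P).
\end{equation}
If $|T_P|\le s/2$, then $|x-y|\ge s/2$ on $T_P$. As $h\le|x-y|$, the integrand is at most $2/s$.

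Otherwise $m\in\{1,2\}$, and $T_P$ contains a segment of length $\ell>s/2$. The integral over any line in the affine hull of $P$ is at most
$$\int_\R h^2(h^2+t^2)^{-3/2}\,dt=2.$$
For $m=1$ this proves \eqref{inner}. For $m=2$ let $w$ be the width of $T_P$ in the direction orthogonal to the segment. By convexity $\H^2(T_P)\ge\ell w/2$, so the integral is at most $2w\le8\H^2(T_P)/s$.

{\it Step 3: summation over the faces.} Let $y\in\conv\Pi_K(x)$ and $y'\in\conv\Pi_K(x')$. Then $\<x-x',y-y'\>\ge0$. For nearest points $y,y'$ this follows by adding $|x-y|^2\le|x-y'|^2$ and $|x'-y'|^2\le|x'-y|^2$, and it extends to convex combinations. Hence $x+y=x'+y'$ forces $x=x'$, and the sets $\frac12(V_P'+T_P)$ are pairwise disjoint. They lie in $B(r)$, since $|x-y|\le2r$ for $x\in V_P'$ and $y\in T_P$. By orthogonality,
$$\sum_P\H^{d-m}(V_P')\,\H^m(T_P)\le2^d\L(B(r)).$$
Together with \eqref{coarea} and \eqref{inner} this proves the theorem for finite $K$, because $-j=k+1-d$.

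{\it Step 4: general $K$.} Choose finite sets $K_n\to K$. For $\eta>0$ and every $s>0$, Lemma \ref{cont}, applied to $G=\Int B(\eta)$, gives
$$\Cv(K(s),B)\le\liminf_n\Cv(K_n(s),B(\eta)).$$
By Fatou's lemma the integral in the theorem is at most $c(d)r^{k+1-d}\L(B(r+\eta))$. Let $\eta\to0$.
\end{proof}

\end{document}
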